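\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Generalised kernel and Lassalle--Nekrasov correspondence]{Quasi-invariants as a generalised kernel and the Lassalle--Nekrasov correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feigin, Halln\"as and Veselov extended the Lassalle--Nekrasov correspondence between the trigonometric and the rational harmonic Calogero--Moser systems from symmetric polynomials to quasi-invariants. We give a short elementary proof of their theorem.

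We observe that the quasi-invariants are exactly the rational functions with poles on the mirrors which are annihilated by a power of the rational Calogero--Moser operator. A single binomial identity then shows both that the trigonometric quantum integrals preserve the quasi-invariants and that the Hermitisation map intertwines them with the harmonic ones. The higher order analogues follow in the same way.
\end{abstract}

\maketitle

\section{Introduction}

Two quantum many-body problems with inverse square interaction go back to 1971: that of Calogero \cite{Cal71}, with $N$ particles on a line in a harmonic well, and that of Sutherland \cite{Sut71}, with $N$ particles on a circle. After Moser's work \cite{Mos75} on classical integrability, such models became known as Calogero--Moser (CM) systems.

The two problems turned out to be closely related. Lassalle \cite{Las91} obtained the eigenfunctions of the first, the multivariable Hermite polynomials, from the Jack polynomials, which solve the second. Baker and Forrester \cite{BF97} treated the higher quantum integrals, and Nekrasov \cite{Nek97} related the systems themselves by Hamiltonian reduction.

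When the coupling parameter $m$ is a non-negative integer, the symmetric polynomials lie inside the larger algebra $\cQ_m$ of quasi-invariants introduced by Chalykh and Veselov \cite{CV90}. Feigin, Halln\"as and Veselov \cite{FHV21} used the Baker--Akhiezer function to define a {\it Hermitisation map} $\chi_H$ on $\cQ_m$. Their main result \cite[Theorem 5.5]{FHV21} says that, for every symmetric polynomial $p$, there is a commutative diagram
\begin{equation}\label{diagram}
\begin{tikzcd}
\cQ_m \arrow[r,"\chi_H"] \arrow[d,swap,"\cL_p"] & \cQ_m \arrow[d,"\cL^{\cH}_p"] \\
\cQ_m \arrow[r,"\chi_H"] & \cQ_m
\end{tikzcd}
\end{equation}
where $\cL_p$ and $\cL_p^{\cH}$ are the quantum integrals of the trigonometric and the rational harmonic system, respectively.

Their proof has two parts. First, the existence of the vertical arrows is deduced from the theorem of Berest, Etingof and Ginzburg \cite{BEG03} on generators of the spherical Cherednik algebra. Second, a non-degeneracy lemma gives the self-adjointness of $\cL_p$, this gives a symmetry of the Baker--Akhiezer function, and conjugation by a Gaussian gives commutativity. Halln\"as \cite{Hal22} also uses conjugation by a Gaussian for the deformed systems.

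A shorter route can be assembled from the literature. For the second part one can combine the formula $\chi_H=e^{-L/2}$, where $L$ is the rational CM operator, with conjugation in the Cherednik algebra \cite[Proposition 4.6 and Section 6]{FHV21}. For the first part one can use the method of Berest and Chalykh \cite[Section 3]{BC11}. They construct an auxiliary space of quasi-invariants with values in the group algebra, prove that it is a module over the Cherednik algebra, and identify its symmetrisation with $\cQ_m$.

The aim of this paper is to show that the first part needs no separate theory. Let $R$ be the ring of rational functions with poles only on the hyperplanes $x_i=x_j$. A look at the leading term of a Laurent series shows that
\begin{equation}\label{kernel}
\cQ_m=\{f\in R:\ L^nf=0\ \text{for some } n\}.
\end{equation}
Thus both $\cQ_m$ and $\chi_H=e^{-L/2}$ are described by the powers of $L$, and the whole of \eqref{diagram} can be read off from the binomial expansion of $L^n\cL_p$. We use no result of \cite{FHV21}, no representation theory and no adjoint operators. The only quoted inputs are the commutativity of the Dunkl operators and the basic properties of the Baker--Akhiezer function which underlie the definition of $\chi_H$.

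The ingredients have clear predecessors. The inclusion $L\cQ_m\subset\cQ_m$ goes back to Chalykh \cite{Cha98}. Feigin and Veselov \cite[Proposition 1]{FV02} showed by a local expansion that a polynomial annihilated by $L$ is quasi-invariant, and \eqref{kernel} extends this to powers of $L$ and to functions with poles. Nilpotency of $\ad_L$ is a standard tool in the subject \cite{Ber98}. Berest and Chalykh \cite{BC23} combine it with closely related pole order arguments in their study of shift operators. Our contribution is to isolate \eqref{kernel} and to base the entire correspondence on it.

Section \ref{secdef} contains the definitions. The proof occupies Sections \ref{secker}--\ref{secLN}: we establish \eqref{kernel}, compute $\chi_H$, and deduce the theorem. In Section \ref{sechigher} we apply the same argument to the higher order analogues.

\section{Calogero--Moser operators and the Baker--Akhiezer function}
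\label{secdef}

Fix $m\in\Z_{\ge0}$. Let $R$ be the ring obtained from $\C[x_1,\dots,x_N]$ by inverting all $x_i-x_j$, let $\cD$ be the ring of differential operators with coefficients in $R$, and let $\Lambda_N$ be the ring of symmetric polynomials. We write $s_{ij}$ for the transposition of $x_i$ and $x_j$, and $\ad_XY=XY-YX$.

The algebra $\cQ_m$ of {\it quasi-invariants} consists of the polynomials $q$ such that $q-s_{ij}q$ is divisible by $(x_i-x_j)^{2m+1}$ for all $i<j$. It is graded, with components $\cQ_m[n]$. The rational CM operator is
$$
L=\sum_{i=1}^N\partial_i^2-\sum_{i<j}\frac{2m}{x_i-x_j}(\partial_i-\partial_j).
$$

The Dunkl operators
$$
D_i=\partial_i+m\sum_{j\ne i}\frac{1}{x_i-x_j}(s_{ij}-1)
$$
preserve polynomials and commute with each other \cite{Dun89}. Let $h$ be an element of the algebra generated by the $x_i$ and $D_i$ which commutes with $S_N$. Moving all permutations in $h$ to the right and replacing them by $1$, we obtain an operator $\Res h\in\cD$ which agrees with $h$ on $\Lambda_N$. An element of $\cD$ is determined by its action on $\Lambda_N$, since the elementary symmetric polynomials are local coordinates away from the hyperplanes $x_i=x_j$. As every such $h$ preserves $\Lambda_N$, the map $\Res$ is an algebra homomorphism. A direct computation gives $L=\Res\sum_iD_i^2$, cf.\ \cite{Hec91}.

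Put $\pi_i=x_iD_i$, as in \cite{Pol92}. For $p\in\Lambda_N$ of degree $d$, the trigonometric and the rational harmonic quantum integrals are
\begin{equation}\label{integrals}
\cL_p=\Res p(\pi_1,\dots,\pi_N),\qquad
\cL_p^{\cH}=\sum_{k=0}^{d}\frac{(-1/2)^k}{k!}\ad_L^k\cL_p .
\end{equation}
The second formula is the sum $\cL_p+\frac12[\cL_p,L]+\cdots$ of \cite{BF97,FHV21}. The $\pi_i$ do not commute, so to define $p(\pi)$ one expresses $p$ through the first $N$ power sums and substitutes $\sum_i\pi_i^k$. We only use that $p(\pi)$ commutes with $S_N$ and is a linear combination of products of at most $d$ factors $\pi_i$, so any other symmetric ordering would do.

The {\it Baker--Akhiezer function} is the unique function $\phi(x,\lambda)=P(x,\lambda)e^{(x,\lambda)}$ which satisfies the quasi-invariance conditions in $x$ and in which $P$ is a polynomial with highest term $\prod_{i<j}(x_i-x_j)^m(\lambda_i-\lambda_j)^m$. It has the following standard properties \cite{CV90,VSC93}, all of which can be found in \cite[Section 2]{EG02}.
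\begin{enumerate}
\item[(A)] We have $\phi(x,\lambda)=\phi(\lambda,x)$ and $\phi(cx,\lambda)=\phi(x,c\lambda)$ for $c\in\C$. Hence the Taylor series of $\phi$ has the form $\sum_{n\ge0}\phi_n$ with $\phi_n\in\cQ_m[n]\otimes\cQ_m[n]$.
\item[(B)] There is an algebra homomorphism $\cQ_m\to\cD$, $q\mapsto L_q$, such that $L_q\phi=q(\lambda)\phi$, where $L_q$ acts in $x$. It sends $x^2=\sum_ix_i^2$ to $L$, and $\cQ_m[n]$ to operators homogeneous of degree $-n$.
\item[(C)] The constant $\phi_0=\phi(0,0)$ is non-zero.
\end{enumerate}
Following \cite{FHV21}, for $q,q'\in\cQ_m$ we set
\begin{equation}\label{chidef}
\langle q,q'\rangle=\phi_0^{-1}(L_qq')(0),\qquad
(\chi_Hq)(x)=\big\langle\phi(x,\lambda)e^{-\lambda^2/2},\,q(\lambda)\big\rangle ,
\end{equation}
where the last pairing is taken in $\lambda$, term by term. Here $L_qq'$ is a polynomial; this is well known, and is also immediate from Proposition \ref{propker} below, because $L_q$ commutes with $L$. By (B), homogeneous elements of different degrees are orthogonal, so only finitely many terms contribute to $\chi_Hq$.

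\section{Quasi-invariants as a generalised kernel}
\label{secker}

The idea is already visible on the line, where
$$
\Big(\frac{d^2}{dx^2}-\frac{2m}{x}\frac{d}{dx}\Big)x^k=k(k-2m-1)x^{k-2},\qquad k\in\Z.
$$
Under iteration the exponent descends in steps of two, and we reach zero only if it passes through $0$ or $2m+1$. This happens precisely when $x^k$ is a quasi-invariant. In several variables the same calculation applies to the leading term at each hyperplane.

\begin{proposition}\label{propker}
A function $f\in R$ belongs to $\cQ_m$ if and only if $L^nf=0$ for some $n$.
\end{proposition}

\begin{proof}
Fix $i<j$ and take as coordinates $t=x_i-x_j$, $x_i+x_j$ and the remaining $x_l$. Let $\nu(g)$ be the order of $g\in R$ at $t=0$, with $\nu(0)=\infty$. We have
$$
L=2\partial_t^2-\frac{4m}{t}\partial_t+M,
$$
where $M$ involves at most one differentiation in $t$ and its coefficients have no pole along $t=0$. Hence, for $c$ independent of $t$,
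\begin{equation}\label{lead}
g=c\,t^k+O(t^{k+1})\quad\Longrightarrow\quad Lg=2k(k-2m-1)\,c\,t^{k-2}+O(t^{k-1}).
\end{equation}

Let $f_\pm=\frac12(f\pm s_{ij}f)$ be the even and odd parts of $f$ in $t$, and put $k_+=0$, $k_-=2m+1$. Then $f\in\cQ_m$ if and only if $\nu(f_\pm)\ge k_\pm$ for both signs and all $i<j$; note that these inequalities exclude poles. Since $L$ commutes with $s_{ij}$, we have $(Lf)_\pm=Lf_\pm$. So finite orders $\nu(f_\pm)$ and $\nu(Lf_\pm)$ have the parity of $k_\pm$, and $k_\pm$ is the only root of $k(k-2m-1)$ of that parity. By \eqref{lead},
\begin{equation}\label{alt}
\nu(Lf_\pm)\ge k_\pm\ \ \text{if}\ \ \nu(f_\pm)\ge k_\pm,\qquad
\nu(Lf_\pm)=\nu(f_\pm)-2\ \ \text{if}\ \ \nu(f_\pm)<k_\pm .
\end{equation}

The first case of \eqref{alt} shows that $L$ preserves $\cQ_m$. As $L$ lowers the degree by two, every $f\in\cQ_m$ is annihilated by a power of $L$. If $f\notin\cQ_m$, then $\nu(f_\pm)<k_\pm$ for some $i<j$ and some sign. The second case then gives $\nu(L^nf_\pm)=\nu(f_\pm)-2n<\infty$, so $L^nf\neq0$ for all $n$.
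\end{proof}

In particular, $e^{-L/2}$ is a well-defined bijection of $\cQ_m$, with inverse $e^{L/2}$.

\section{The Hermitisation map}
\label{secherm}

The next formula is \cite[Proposition 4.6]{FHV21}, where it is obtained from a uniqueness statement for a differential equation; see also \cite{Las91,BF97,Ros98}. We derive it directly from the reproducing property of $\phi$, which is due to Etingof and Ginzburg \cite[Section 3]{EG02} and whose proof we include.

\begin{proposition}\label{propheat}
On $\cQ_m$ we have $\chi_H=e^{-L/2}$.
\end{proposition}

\begin{proof}
Let $q\in\cQ_m[n]$. The terms of degree $n$ in $\lambda$ in (B) give $L_q\phi_n=q(\lambda)\phi_0$, that is, $\langle q,\phi_n(\cdot,\lambda)\rangle=q(\lambda)$. In a basis of $\cQ_m[n]$ this says that $GC=I$, where $G$ is the Gram matrix of the form and $C$ is the coefficient matrix of $\phi_n$. Hence also $CG=I$, that is, $\langle\phi_n(x,\cdot),q\rangle=q(x)$.

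Similarly, $L\phi=\lambda^2\phi$ gives $L^k\phi_n=(\lambda^2)^k\phi_{n-2k}$, where $\phi_j=0$ for $j<0$. So the part of $\phi\, e^{-\lambda^2/2}$ of degree $n$ in $\lambda$ is $e^{-L/2}\phi_n$, with $L$ acting in $x$. Therefore
\[
\chi_Hq=e^{-L/2}\langle\phi_n(x,\cdot),q\rangle=e^{-L/2}q. \qedhere
\]
\end{proof}

\section{The Lassalle--Nekrasov correspondence}
\label{secLN}

We need just one property of the trigonometric integrals, and it comes from a standard commutation relation.

\begin{lemma}\label{lemnil}
If $p\in\Lambda_N$ has degree $d$, then $\ad_L^{d+1}\cL_p=0$.
\end{lemma}

\begin{proof}
Put $\mathbf L=\sum_jD_j^2$. From $[D_j,x_i]=ms_{ij}$ for $j\ne i$ and $[D_i,x_i]=1-m\sum_{j\ne i}s_{ij}$ we get
$$
[\mathbf L,x_i]=2D_i+m\sum_{j\ne i}\big((D_j-D_i)s_{ij}+s_{ij}(D_j-D_i)\big)=2D_i .
$$
Since $\mathbf L$ commutes with $D_i$, it follows that $\ad_{\mathbf L}\pi_i=2D_i^2$ and $\ad_{\mathbf L}^2\pi_i=0$. By the Leibniz rule, $\ad_{\mathbf L}^{d+1}$ annihilates any product of at most $d$ factors $\pi_i$, and hence $p(\pi)$. Now apply $\Res$.
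\end{proof}

We can now prove the theorem of Feigin, Halln\"as and Veselov.

\begin{theorem}\label{main}
For all $m\in\Z_{\ge0}$ and $p\in\Lambda_N$, the operators $\cL_p$ and $\cL_p^{\cH}$ preserve $\cQ_m$, and
$$
\cL_p^{\cH}\circ\chi_H=\chi_H\circ\cL_p\quad\text{on }\cQ_m .
$$
\end{theorem}

\begin{proof}
Let $q\in\cQ_m$ and $d=\deg p$. On $\cD$, left multiplication by $L$ is the sum of two commuting maps, namely $\ad_L$ and right multiplication by $L$. The binomial theorem gives
\begin{equation}\label{binom}
\frac{L^n}{n!}\,\cL_p\,q=\sum_{k+l=n}\frac{\ad_L^k\cL_p}{k!}\;\frac{L^l}{l!}\,q .
\end{equation}
The terms with $k>d$ vanish by Lemma \ref{lemnil}, and those with large $l$ vanish by Proposition \ref{propker}. So $L^n\cL_pq=0$ for large $n$. Since $\cL_pq\in R$, Proposition \ref{propker} shows that $\cL_pq\in\cQ_m$.

Now multiply \eqref{binom} by $(-1/2)^n$ and sum over $n$. All sums are finite, and by \eqref{integrals} the result is
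$$
e^{-L/2}\cL_p\,q=\cL_p^{\cH}e^{-L/2}q .
$$
By Proposition \ref{propheat} this is the required identity. Since $e^{-L/2}$ is a bijection of $\cQ_m$, it also shows that $\cL_p^{\cH}$ preserves $\cQ_m$.
\end{proof}

For example, the first power sum gives the Euler operator $\cL_p=E=\sum_ix_i\partial_i$, and $\cL_p^{\cH}=E-L$ is the gauged CM Hamiltonian with harmonic term. Thus $\chi_H$ takes any homogeneous basis of $\cQ_m$ to an eigenbasis of this Hamiltonian. These are the multivariable $m$-Hermite polynomials of \cite{FHV21}.

\section{Higher order analogues}
\label{sechigher}

Given a polynomial $\cP(z)=\sum_j\tau_jz^j$, put
$$
\mathbf T=\sum_j\frac{\tau_j}{j+1}\sum_{i=1}^ND_i^{j+1},\qquad T=\Res\mathbf T .
$$
Let $\cL_p^{\cP}$ be defined like $\cL_p$, but with each $\pi_i$ replaced by $(x_i+\cP(D_i))D_i$. The choice $\cP(z)=-z$ gives $T=-L/2$. The following is the intertwining statement of \cite[Proposition 7.3]{FHV21}.

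\begin{proposition}
The operator $e^T$ is a well-defined bijection of $\cQ_m$, and $\cL_p^{\cP}e^T=e^T\cL_p$ on $\cQ_m$ for all $p\in\Lambda_N$.
\end{proposition}

\begin{proof}
The operator $T$ commutes with $L$, so it preserves $\cQ_m$ by Proposition \ref{propker}. It lowers the degree, so $e^{\pm T}$ are defined on $\cQ_m$. As in Lemma \ref{lemnil},
$$
\Big[\sum_jD_j^{k},x_i\Big]=kD_i^{k-1}+m\sum_{j\ne i}\ \sum_{a+b=k-1}(D_j^aD_i^b-D_i^aD_j^b)s_{ij}=kD_i^{k-1},
$$
whence $[\mathbf T,x_i]=\cP(D_i)$. Thus $\ad_{\mathbf T}$ is a locally nilpotent derivation of the algebra generated by the $x_i$ and $D_i$. Its exponential is an automorphism sending $\pi_i$ to $(x_i+\cP(D_i))D_i$. Applying $\Res$, we find that $\cL_p^{\cP}=\sum_k\frac{1}{k!}\ad_T^k\cL_p$, a finite sum. It remains to sum \eqref{binom} over $n$, with $T$ in place of $L$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{main} uses only that $\cL_p$ lies in $\cD$ and is annihilated by a power of $\ad_L$. Since $\ad_{\mathbf L}^2x_i=\ad_{\mathbf L}D_i=0$, every operator $\Res h$ from Section \ref{secdef} has this property. So the argument also recovers the action of the spherical Cherednik algebra on $\cQ_m$, known from \cite{BEG03,BC11}.

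Proposition \ref{propker} is not specific to type $A$. Its proof applies to any finite Coxeter group with invariant multiplicities $m_\alpha\in\Z_{\ge0}$: one takes $t=(\alpha,x)$, and the coefficient in \eqref{lead} becomes $(\alpha,\alpha)k(k-2m_\alpha-1)$. The splitting into even and odd parts does require $L$ to commute with the reflections, and we have not considered the deformed configurations, for which this fails.

\begin{thebibliography}{FHV21}

\bibitem[BF97]{BF97} T.~H.~Baker and P.~J.~Forrester, {\it The Calogero--Sutherland model and generalized classical polynomials}, Comm. Math. Phys. {\bf 188} (1997), 175--216.

\bibitem[Ber98]{Ber98} Yu.~Berest, {\it Huygens' principle and the bispectral problem}, CRM Proc. Lecture Notes {\bf 14} (1998), 11--30.

\bibitem[BC11]{BC11} Yu.~Berest and O.~Chalykh, {\it Quasi-invariants of complex reflection groups}, Compos. Math. {\bf 147} (2011), 965--1002; arXiv:0912.4518.

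\bibitem[BC23]{BC23} Yu.~Berest and O.~Chalykh, {\it Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, Comm. Math. Phys. {\bf 400} (2023), 133--178; arXiv:2002.08691.

\bibitem[BEG03]{BEG03} Yu.~Berest, P.~Etingof and V.~Ginzburg, {\it Cherednik algebras and differential operators on quasi-invariants}, Duke Math. J. {\bf 118} (2003), 279--337.

\bibitem[Cal71]{Cal71} F.~Calogero, {\it Solution of the one-dimensional $N$-body problems with quadratic and/or inversely quadratic pair potentials}, J. Math. Phys. {\bf 12} (1971), 419--436.

\bibitem[Cha98]{Cha98} O.~A.~Chalykh, {\it Darboux transformations for multidimensional Schr\"odinger operators}, Russian Math. Surveys {\bf 53} (1998), no.~2, 377--379.

\bibitem[CV90]{CV90} O.~A.~Chalykh and A.~P.~Veselov, {\it Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. {\bf 126} (1990), 597--611.

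\bibitem[Dun89]{Dun89} C.~F.~Dunkl, {\it Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. {\bf 311} (1989), 167--183.

\bibitem[EG02]{EG02} P.~Etingof and V.~Ginzburg, {\it On $m$-quasi-invariants of a Coxeter group}, Mosc. Math. J. {\bf 2} (2002), 555--566; arXiv:math/0106175.

\bibitem[FHV21]{FHV21} M.~V.~Feigin, M.~A.~Halln\"as and A.~P.~Veselov, {\it Quasi-invariant Hermite polynomials and Lassalle--Nekrasov correspondence}, Comm. Math. Phys. {\bf 386} (2021), 107--141. Statements are numbered as in arXiv:2008.06010.

\bibitem[FV02]{FV02} M.~Feigin and A.~P.~Veselov, {\it Quasi-invariants of Coxeter groups and $m$-harmonic polynomials}, Int. Math. Res. Not. (2002), no.~10, 521--545; arXiv:math-ph/0105014.

\bibitem[Hal22]{Hal22} M.~Halln\"as, {\it New orthogonality relations for super-Jack polynomials and an associated Lassalle--Nekrasov correspondence}, arXiv:2203.14605.

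\bibitem[Hec91]{Hec91} G.~J.~Heckman, {\it A remark on the Dunkl differential-difference operators}, Progr. Math. {\bf 101} (1991), 181--191.

\bibitem[Las91]{Las91} M.~Lassalle, {\it Polyn\^omes de Hermite g\'en\'eralis\'es}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 313} (1991), 579--582.

\bibitem[Mos75]{Mos75} J.~Moser, {\it Three integrable Hamiltonian systems connected with isospectral deformations}, Adv. Math. {\bf 16} (1975), 197--220.

\bibitem[Nek97]{Nek97} N.~Nekrasov, {\it On a duality in Calogero--Moser--Sutherland systems}, arXiv:hep-th/9707111.

\bibitem[Pol92]{Pol92} A.~P.~Polychronakos, {\it Exchange operator formalism for integrable systems of particles}, Phys. Rev. Lett. {\bf 69} (1992), 703--705.

\bibitem[R\"os98]{Ros98} M.~R\"osler, {\it Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. {\bf 192} (1998), 519--542.

\bibitem[Sut71]{Sut71} B.~Sutherland, {\it Exact results for a quantum many-body problem in one dimension}, Phys. Rev. A {\bf 4} (1971), 2019--2021.

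\bibitem[VSC93]{VSC93} A.~P.~Veselov, K.~L.~Styrkas and O.~A.~Chalykh, {\it Algebraic integrability for the Schr\"odinger equation and finite reflection groups}, Theoret. and Math. Phys. {\bf 94} (1993), 182--197.

\end{thebibliography}

\end{document}
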